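\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\wh}{\widehat}

\title{Harper's beyond square-root conjecture on average over the modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harper conjectured that the mean of $|\sum_{n\le x}\mu(n)\chi(n)|$ over the characters modulo a prime $r$ is $O(\sqrt x/(\log\log x)^{1/4})$ for $x\le r^A$, where $A$ is any fixed number. He proved this for $A<1$. We prove it for every $A<2$ on average over $r$. For $A<5/4$ we prove it for almost every individual prime, simultaneously for all $x$. No form of the Ratios Conjecture is assumed. The proof combines a polynomial change of measure, built from critical multiplicative chaos, with the circle method and the recently established zero-free half-plane for Dirichlet $L$-functions.
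\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\E_\chi$ for the average over all Dirichlet characters modulo a prime $r$. Call a multiplicative function $c$ \emph{admissible} if $|c(n)|\le1$ for all $n$ and $|c(p)|=1$ for all primes $p$. Building on his work on random multiplicative functions \cite{HarperRMF}, Harper \cite[Theorem 3]{HarperCharacter} showed that every such function satisfies
$$
\E_\chi\Big|\sum_{n\le x}c(n)\chi(n)\Big|\ll\frac{\sqrt x}{(\log\log(10\min(x,r/x)))^{1/4}}\qquad(1\le x\le r).
$$
The saving disappears as $x$ approaches the conductor. For $c=1$ this is unavoidable, since the left side has order $\sqrt x$ when $x=r/2$.

For the M\"obius function $\mu$, Harper predicted that nothing happens at the conductor. In the form recorded by Wang and Xu \cite[Conjecture 1.1]{WX}, which includes the Liouville function $\lambda$, his conjecture asserts that for $c\in\{\mu,\lambda\}$ and every fixed $A>0$,
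\begin{equation}\label{eq:conj}
\E_\chi\Big|\sum_{n\le x}c(n)\chi(n)\Big|\ll_A\frac{\sqrt x}{(\log\log x)^{1/4}}\qquad(16\le x\le r^A).
\end{equation}
The exponent $A=2$ is critical: there the conjecture gives cancellation in arithmetic progressions beyond the square-root barrier.

Wang and Xu \cite{WX} proved \eqref{eq:conj} for $\lambda$ under the Generalized Riemann Hypothesis (GRH) and the Ratios Conjecture. Verreault and Xu \cite{VX} proved a qualitative random matrix analogue, that $\E|\operatorname{tr}\operatorname{Sym}^kU_N|\to0$ as $\min(N,k)\to\infty$ for Haar unitary $U_N$. Over the integers, we know of no result with $A>1$ that avoids the Ratios Conjecture, even under GRH and even on average over $r$.

\subsection{Main results}
We write $r\sim R$ to mean that $r$ is a prime in $(R,2R]$, and $\E_{r\sim R}$ for the average over these primes. Our first theorem covers every exponent below the critical one.

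\begin{theorem}\label{thm:main}
Let $c\in\{\mu,\lambda\}$ and fix $0<A<2$. For $16\le x\le R^A$,
\begin{equation}\label{eq:main}
\E_{r\sim R}\,\E_\chi\Big|\sum_{n\le x}c(n)\chi(n)\Big|\ll_A\frac{\sqrt x}{(\log\log x)^{1/4}}.
\end{equation}
\end{theorem}

In a shorter range we obtain the conjecture as stated, for all primes outside a thin set that does not depend on $x$.

\begin{theorem}\label{thm:individual}
Let $c\in\{\mu,\lambda\}$ and fix $0<A<5/4$. There is $\delta>0$ such that, for all but $O_A(R^{1-\delta})$ primes $r\le R$, the bound \eqref{eq:conj} holds for every $16\le x\le r^A$.
\end{theorem}

Both proofs use the theorem, from the recent preprint \cite{OpenAI}, that Dirichlet $L$-functions have no zeros with $\Re s>7/8$. A proof of GRH has since been announced (see \cite{Liu}), but we do not use it. The next theorem needs no information on zeros. It shows that a failure like that of $c=1$ at the conductor can occur at only a few scales.

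\begin{theorem}\label{thm:general}
Let $c$ be admissible, fix $0<A<2$, and let $x\ge16$. Then \eqref{eq:main} holds for all powers of two $R\ge x^{1/A}$, with $O_A((\log x)^{0.996})$ exceptions. The implied constants do not depend on $c$.
\end{theorem}

Our method does not reach $A=2$, so it does not break the square-root barrier. It also does not treat a prescribed modulus or the family $n^{it}$.

\subsection{Connections with random matrices and the large sieve}
The proof in \cite{VX} applies the Cauchy--Schwarz inequality with a weight depending on the total mass of a critical chaos. We do the same with a weight chosen to give the conjectured rate, and we majorize it by a short polynomial in the $\chi(p)$ and $\overline{\chi(p)}$. This step reworks Harper's conditioning on a few prime sums \cite{HarperCharacter}. As in \cite{WX}, it reduces the problem to twisted second moments.

After averaging over $r$, these moments belong to the theory of the Barban--Davenport--Halberstam variance \cite{Hooley,GV} and the asymptotic large sieve \cite{CIS}. The large sieve inequality alone cannot suffice, as $c=1$ shows. Rather than seek an asymptotic formula, we cut the Fourier transform of $c$ into three parts, according to whether a frequency lies on major arcs of level below, near, or above $x/R$. The first part is invisible at the fractions $u/r$. The third has only diagonal twisted moments. These two parts stay orthogonal after twisting, so positivity lets us discard the first without estimating it.

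What remains is the $L^2$ mass of the middle part, a thin shell of major arcs. The pigeonhole principle makes it small at most scales. For $\mu$ and $\lambda$ we show that it is small at every scale, using a Tur\'an--Kubilius type identity and the extraction of a prime factor in the manner of Matom\"aki and Radziwi\l\l\ \cite{MR}.

\section{Notation and preliminaries}

\subsection{Sequences and parameters}
We may assume that $x$ is a large integer. Put
$$
\LL=\lfloor(\log x)^{1/100}\rfloor,\quad z=e^{\LL},\quad \ell=\log\LL,\quad M=\exp((\log x)^{0.8}),\quad W=\exp((\log x)^{0.995}).
$$
Thus $\ell\asymp\log\log x$. An integer is \emph{smooth} if it is positive and has no prime factor above $z$. It is \emph{rough} if it is nonzero and has no prime factor up to $z$.

Let $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For a finitely supported $\gamma:\Z\to\mathbb C$, write
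$$
S_\gamma(\chi)=\sum_n\gamma(n)\chi(n),\qquad \wh\gamma(\theta)=\sum_n\gamma(n)e(n\theta),\qquad \|\gamma\|_2^2=\sum_n|\gamma(n)|^2.
$$
Let $c_y$ be the restriction of $c$ to $[1,y]$. For a nonprincipal character modulo a prime $r$, the evaluation of Gauss sums gives
\begin{equation}\label{eq:gauss}
\Big|\sum_{u=1}^{r-1}\overline{\chi(u)}\,\wh\gamma(u/r)\Big|^2=r|S_\gamma(\chi)|^2.
\end{equation}
The principal character contributes $O(x/r)$ to \eqref{eq:conj}, which is acceptable for $A<2$. We write $\E'_\chi$ for $\E_\chi$ with that term omitted.

\subsection{Heights}
Define the \emph{height} of $\theta\in\R/\Z$ by
$$
h(\theta)=\min_{d\ge1}\max(d,\,x\|d\theta\|).
$$
For $|\beta|\le1/x$, positive integers $a,b$, and $D>0$, the definition gives
\begin{equation}\label{eq:height}
h(\theta+\beta)\le2h(\theta),\qquad h(b\theta)\le\max(a,b)\,h(a\theta),\qquad \operatorname{meas}\{h\le D\}\le2D^2/x.
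\end{equation}
For real $\theta$, at most one reduced fraction $j/d$ satisfies $d\max(1,x|\theta-j/d|)<\sqrt{x/2}$, because two such fractions would have $|jd'-j'd|<1$. If there is one, then $h(\theta)=d\max(1,x|\theta-j/d|)$, and we call $d$ the \emph{denominator} of $\theta$.

\subsection{The random model}
Let $f(p)$, for $p\le z$, be independent and uniform on the unit circle. Extend $f$ completely multiplicatively to quotients of smooth numbers, and write $\E$ for expectation over $f$. Put
$$
V_\gamma(f)=\sum_{l\text{ rough}}\Big|\sum_{m\text{ smooth}}\gamma(lm)f(m)\Big|^2.
$$
For smooth $a,b$, orthogonality gives
\begin{equation}\label{eq:diag}
\int_0^1\wh\gamma(a\theta)\overline{\wh\gamma(b\theta)}\,d\theta=\E\big[V_\gamma f(a)\overline{f(b)}\big]+|\gamma(0)|^2.
\end{equation}
The only fact we need about multiplicative chaos is Harper's estimate \cite[Multiplicative Chaos Result 1]{HarperCharacter}, which comes from \cite{HarperRMF}:
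\begin{equation}\label{eq:chaos}
\E\bigg(\frac1\LL\int_{-1/2}^{1/2}\prod_{p\le z}\Big|1-\frac{f(p)}{p^{1/2+it}}\Big|^{-2}dt\bigg)^{2/3}\ll\ell^{-1/3}.
\end{equation}

\subsection{Sieves and zeros}
Wolke's inequality \cite{Wolke} (see also \cite{Baier}) states that if $0<\epsilon<1$, $Q\ge10$, and $\gamma$ is supported on an interval of length at most $Q^{2-\epsilon}$, then
\begin{equation}\label{eq:wolke}
\sum_{p\le Q}\sum_{u=1}^{p-1}|\wh\gamma(u/p)|^2\ll_\epsilon\frac{Q^2\log\log Q}{\log Q}\|\gamma\|_2^2.
\end{equation}
Gallagher's lemma \cite[Theorem 1]{Gallagher}, followed by the additive large sieve, gives for $Q,T\ge1$
\begin{equation}\label{eq:hybrid}
\sum_{d\le Q}\sum_{\substack{j\bmod d\\(j,d)=1}}\int_{-T}^T\Big|\sum_{m\ge1}b_me(jm/d)m^{-it}\Big|^2dt\ll\sum_{m\ge1}(m+Q^2T)|b_m|^2.
\end{equation}

We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Let $2\le v\le y$, and let $\mathcal P$ be a set of primes up to $v$. There are real weights $\xi_q^\pm$ with $|\xi_q^\pm|\le1$, supported on squarefree products $q\le y$ of primes in $\mathcal P$, such that
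$$
\sum_{q\mid n}\xi_q^-\le\mathbf 1_{p\nmid n\text{ for all }p\in\mathcal P}\le\sum_{q\mid n}\xi_q^+,\qquad
\sum_q\frac{\xi_q^\pm}q=\big(1+O(e^{-\log y/\log v})\big)\prod_{p\in\mathcal P}\Big(1-\frac1p\Big).
$$

Finally, by \cite{OpenAI}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. For $c\in\{\mu,\lambda\}$, a positive integer $k$, and a character $\chi$, we have
\begin{equation}\label{eq:series}
\sum_{m\ge1}\frac{c(km)\chi(m)}{m^s}=\frac{c(k)}{L(s,\chi)}\times
\begin{cases}\prod_{p\mid k}(1-\chi(p)p^{-s})^{-1},&c=\mu,\\ L(2s,\chi^2),&c=\lambda.\end{cases}
\end{equation}
Perron's formula therefore gives the standard bounds
\begin{equation}\label{eq:qrh}
\sum_{m\le y}c(km)\ll y^{7/8}x^{o(1)},\qquad
\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n^{it}}\ll\frac{y\,\mathbf 1_{\chi\text{ principal}}}{1+|t|}+y^{7/8}\log^3x,
\end{equation}
when $|t|\le x^2$ and when $y$, $k$ and the modulus of $\chi$ are at most $x$.

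\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

\subsection{A polynomial change of measure}
Let $c$ be admissible. Put
$$
Y(t)=\Re\sum_{p\le z}\Big(\frac{c(p)f(p)}{p^{1/2+it}}+\frac{(c(p^2)-c(p)^2/2)f(p)^2}{p^{1+2it}}\Big),\qquad t_j=\frac j{\LL^4}\quad(-\LL^5\le j<\LL^5).
$$
Let $\omega$ be the $1$-Lipschitz function of period $4\LL$ with $\omega(v)=v$ for $|v|\le\LL$. For $\mathbf v=(v_j)$, let $\Gamma(\mathbf v)$ be the point of $[1/\ell,\ell]$ closest to
$$
\bigg(\frac1{\LL^5}\sum_j\frac{e^{2\omega(v_j)}}{1+t_j^2}\bigg)^{1/2}.
$$
Then $\log\Gamma$ is $1$-Lipschitz for the supremum norm. Our weight is $g(f)=\Gamma((Y(t_j))_j)$.

\begin{lemma}\label{lem:weight}
We have $\E g\ll\ell^{-1/4}$, and $\E[V_{c_y}/g]\ll x\ell^{-1/4}$ for $x/2\le y\le x$.
\end{lemma}

\begin{proof}
Set $I=\LL^{-1}\int_{-\LL}^{\LL}e^{2Y(t)}(1+t^2)^{-1}dt$. We first bound $\E\sqrt I$. We have
$$
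e^{Y(t)}\ll|J(t)|\prod_{p\le z}\Big|1-\frac{c(p)f(p)}{p^{1/2+it}}\Big|^{-1},\qquad J(t)=\exp\Big(\sum_{p\le z}\frac{(c(p^2)-c(p)^2)f(p)^2}{p^{1+2it}}\Big).
$$
Here $J^6=\sum_mj_mf(m)^2m^{-1-2it}$ with $|j_m|\le d_{12}(m)$. Hence
$$
\E\sup_{|t|\le1/2}|J|^{12}\ll\E\int_{-1/2}^{1/2}\big(|J^6|^2+|(J^6)'|^2\big)dt\ll1.
$$
The variables $c(p)f(p)$ have the same joint law as the $f(p)$. So \eqref{eq:chaos} and H\"older's inequality, with exponents $10/9$ and $10$, give
$$
\E\Big(\frac1\LL\int_{-1/2}^{1/2}e^{2Y(t)}dt\Big)^{3/5}\ll\ell^{-3/10}.
$$
The process $Y$ is stationary and $\sum_n(1+n^2)^{-3/5}$ converges. Thus $\E I^{3/5}\ll\ell^{-3/10}$, and so $\E\sqrt I\ll\ell^{-1/4}$.

Next we show that
\begin{equation}\label{eq:VI}
V_{c_y}\ll xI+\mathcal E,\qquad\text{where }\mathcal E\ge0\text{ and }\E\mathcal E\ll x/\LL.
\end{equation}
Let $B(u)=\sum_{m\le u}c(m)f(m)$ and $F(s)=\sum_mc(m)f(m)m^{-s}$, both over smooth $m$. Then $V_{c_y}\le\sum_l|B(y/l)|^2$, over positive rough $l$. There are $O(ue^{-\log u/(2\LL)})$ smooth numbers up to $u\geq z$ \cite[Chapter III.5]{Tenenbaum}, so the terms with $l\le\sqrt x$ can be put into $\mathcal E$. For $l>\sqrt x$, average the inequality
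$$
|B(y/l)|^2\le2|B(y/v)|^2+2|B(y/l)-B(y/v)|^2
$$
over $v\in[l,l(1+1/\LL)]$. Summed over $l$, the last term has expectation at most twice the number of integers in $(y/(1+1/\LL),y]$, so it also goes into $\mathcal E$. By the sieve, each $v\ge\sqrt x$ is used by $O(v/\LL^2)$ rough numbers $l$. The remaining terms are therefore
$$
\ll\frac1\LL\int_0^\infty|B(y/v)|^2dv=\frac y{2\pi\LL}\int_\R\frac{|F(1/2+it)|^2}{1/4+t^2}\,dt,
$$
by Plancherel's theorem. For $|t|\le\LL$ use $|F(1/2+it)|\ll e^{Y(t)}$, and for $|t|>\LL$ use $\E|F(1/2+it)|^2\ll\LL$. This proves \eqref{eq:VI}.

Let $\mathcal G$ be the event that $|Y(t_j)|\le\LL$ for all $j$ and $\int_{-\LL}^\LL|Y'|^2\le\LL^4$. By Khintchine's inequality, the $L^k$ norms of $Y(t)$ and $Y'(t)$ are $O_k(\sqrt\ell)$ and $O_k(\LL)$. Hence $\mathbb P(\mathcal G^c)\ll_k\LL^{-k}$ for every $k$. On $\mathcal G$ we have $|Y(t)-Y(t_j)|\le1$ for $0\le t-t_j\le\LL^{-4}$, so $g\asymp\min(\ell,\max(1/\ell,\sqrt I))$. Thus on $\mathcal G$,
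$$
g\ll\sqrt I+1/\ell,\qquad V_{c_y}/g\ll V_{c_y}/\ell+x\sqrt I+\ell\mathcal E,
$$
and the expectations of these bounds are acceptable.

If $f$ is extended independently to all primes, then $V_{c_y}$ is a conditional expectation of $|\sum_{n\le y}c(n)f(n)|^2$. Hence $\E V_{c_y}^2\le\sum_{n\le x^2}d(n)^2\ll x^2\log^3x$. Since $g^{\pm1}\le\ell$, the Cauchy--Schwarz inequality shows that $\mathcal G^c$ contributes negligibly.
\end{proof}

We want to replace $g^{\pm1}$ by polynomials. The error must be small against $V_\gamma$ for an arbitrary sequence $\gamma$, because cutting up a Fourier transform destroys multiplicativity.

\begin{lemma}\label{lem:moments}
Let $Z=\Re\sum_q\zeta_qf(q)$, where $q$ runs over $p$ and $p^2$ for $p\le z$, and let $\sigma^2=\sum|\zeta_q|^2$. If $z^{2K}\le x$ and $\gamma$ is supported on $[-x^2,x^2]$, then
$$
\E[Z^{2K}V_\gamma]\le(C\sigma^2\log x)^K\|\gamma\|_2^2,
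$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
It suffices to show that multiplication by $Z$ has $L^2$ operator norm $O(\sigma\sqrt{\log x})$ on the span of the $f(u)$ with $u=a/b$ and $ab\le x^3$. Multiplication by $\sum\zeta_qf(q)$ has matrix entry $\zeta_q$ in column $u$ and row $uq$. Split this matrix in two, according to whether the prime dividing $q$ has nonzero valuation in $uq$ or not. In the second case it has nonzero valuation in $u$.

In the first matrix, each row has $O(\log x)$ nonzero entries and each column has norm at most $\sigma$. Its operator norm is therefore $O(\sigma\sqrt{\log x})$, by the Cauchy--Schwarz inequality. The same holds for the adjoint of the second matrix. The conjugate sum is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:poly}
There are everywhere positive trigonometric polynomials
$$
\Pi_i(f)=\sum_{\substack{a,b\le M\\ \text{smooth}}}\pi_i(a,b)f(a)\overline{f(b)},\qquad \sum_{a,b}|\pi_i(a,b)|\le M\qquad(i=0,1),
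$$
with $\Pi_0\Pi_1\ge1$ and $\E\Pi_0\ll\ell^{-1/4}$, such that the Hermitian form
$$
\QQ(\gamma)=\sum_{a,b}\pi_1(a,b)\int_0^1\wh\gamma(a\theta)\overline{\wh\gamma(b\theta)}\,d\theta
$$
is nonnegative and satisfies
\begin{equation}\label{eq:Q}
\QQ(c_y)\ll x\ell^{-1/4},\qquad \QQ(\gamma)\ll\ell\|\gamma\|_2^2+M|\gamma(0)|^2
\end{equation}
for $x/2\le y\le x$ and for every $\gamma$ supported on $[-x^2,x^2]$.
\end{proposition}

\begin{proof}
The functions $\Gamma^{\pm1}$ are $\ell$-Lipschitz and have period $4\LL$ in each of $2\LL^5$ variables. Their Fej\'er means of order $\LL^7$ approximate them uniformly to within $O(\ell\cdot\LL^5\cdot\LL\cdot\ell/\LL^7)$. For either sign we therefore have, for all $f$,
$$
\Big|g^{\pm1}-\sum_k\alpha_ke^{iZ_k}\Big|\le\LL^{-1/2},\qquad \sum_k|\alpha_k|\le\exp(\LL^6).
$$
Each $Z_k$ is a real linear combination of the $Y(t_j)$ whose coefficients have total size $O(\LL^{11})$. So $Z_k$ has the form in Lemma \ref{lem:moments}, with $\sigma^2\le\LL^{23}$ and $\sum|\zeta_q|\le z$.

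Take $K=\lfloor(\log x)^{0.7}\rfloor$ and put
$$
\mathcal R=\sum_k|\alpha_k|\frac{Z_k^{2K}}{(2K)!},\qquad
\Pi=\LL^{-1/2}+\Re\sum_k\alpha_k\sum_{m<2K}\frac{(iZ_k)^m}{m!}+\mathcal R.
$$
Call this $\Pi_0$ for the plus sign and $\Pi_1$ for the minus sign. Taylor's theorem gives
$$
g^{\pm1}\le\Pi\le g^{\pm1}+2\LL^{-1/2}+2\mathcal R.
$$
The monomials of $\Pi$ have $a,b\le z^{4K}\le M$, and its coefficients have total size $O(\exp(\LL^6)z^{2K})\le M$. Since $\LL^{23}\log x=o(K^2)$, Lemma \ref{lem:moments} gives
$$
\E[\mathcal RV_\gamma]\le\exp(\LL^6-K)\|\gamma\|_2^2\le\LL^{-1}\|\gamma\|_2^2.
$$
Taking $\gamma=\mathbf 1_{\{1\}}$ shows also that $\E\mathcal R\le\LL^{-1}$. By \eqref{eq:diag}, we have $\QQ(\gamma)=\E[\Pi_1V_\gamma]+\Pi_1(1)|\gamma(0)|^2$. All the claims now follow from Lemma \ref{lem:weight} and $1/g\le\ell$.
\end{proof}

For a positive integer $r$, define the discrete analogue of $\QQ$ by
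$$
\QQ_r(\gamma)=\sum_{a,b}\pi_1(a,b)\,\frac1r\sum_{u\bmod r}\wh\gamma(au/r)\overline{\wh\gamma(bu/r)}.
$$
If $r$ is rough, the maps $u\mapsto pu$ for $p\le z$ induce commuting unitary operators on the functions on $\Z/r\Z$. Diagonalizing them and using $\Pi_1>0$ shows that $\QQ_r\ge0$.

Now let $r>M$ be prime, and let $\QQ'_r$ be $\QQ_r$ with the nonnegative term $u=0$ omitted. Expanding in characters and using \eqref{eq:gauss}, we find $\E'_\chi\Pi_1(\chi)|S_\gamma(\chi)|^2\le\QQ'_r(\gamma)$. Also $\E_\chi\Pi_0(\chi)=\E\Pi_0$. Since $\Pi_0\Pi_1\ge1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\E'_\chi|S_\gamma(\chi)|\ll\ell^{-1/8}\QQ'_r(\gamma)^{1/2}\le\ell^{-1/8}\QQ_r(\gamma)^{1/2}.
\end{equation}
If $r>Mx$ then $\QQ_r(c_x)=\QQ(c_x)$, and we recover Harper's bound in this range.

\subsection{Averaging over the modulus}
Fix a small $\epsilon>0$, on which implied constants may now depend. Assume that $x^{1/2+\epsilon}\le R\le x^2$, and put $H=x/R$. Partition $\R/\Z$ into
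$$
E_1=\{h\le H/8\},\qquad E_2=\{H/8<h\le HW\},\qquad E_3=\{h>HW\}.
$$
Let $\mathcal K(\beta)$ be the multiple of $(\sin(\pi x\beta)/(x\sin\pi\beta))^{2k}$ with integral $1$, where $k=\lceil100\log x\rceil$. It is a nonnegative trigonometric polynomial of degree less than $kx$, so the normalizing factor is at most $2kx$. Thus $\mathcal K(\beta)\le2kx\,4^{-k}\ll x^{-100}$ for $\|\beta\|\ge1/x$.

Define $\gamma_i$ by $\wh\gamma_i=\wh c_x\cdot(\mathbf 1_{E_i}*\mathcal K)$. Then $c_x=\gamma_1+\gamma_2+\gamma_3$ and $|\wh\gamma_i|\le|\wh c_x|$, and each $\gamma_i$ is supported on $|n|\le x\log^2x$. By \eqref{eq:height}, the functions $\wh\gamma_1,\wh\gamma_2,\wh\gamma_3$ are $O(x^{-99})$ outside the respective sets
\begin{equation}\label{eq:supports}
\{h\le H/4\},\qquad \mathfrak S=\{H/16<h\le2HW\},\qquad\{h>HW/2\}.
\end{equation}

\begin{lemma}\label{lem:outer}
We have $\E_{r\sim R}\QQ_r(\gamma_3)\ll\QQ(\gamma_3)+x/\log x$.
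\end{lemma}

\begin{proof}
Put $\eta=\epsilon/10$. Let $\nu^\pm(r)$ be the divisor sums given by the fundamental lemma for the primes up to $z$, with $y=M^{2\LL}$. Let $\rho(r)\ge0$ be the upper bound sum for the primes in $(z,x^\eta]$, with $y=x^\eta$. Then $\nu^\pm(r)\rho(r)=\sum_{q\mid r}\xi_q^\pm$ with $|\xi_q^\pm|\le1$. Here $q=q_1q_2$, where $q_1\le M^{2\LL}$ is smooth and $q_2\le x^\eta$ is rough and squarefree.

Fix a smooth $w\ge0$, supported on $[1/2,3]$, with $w\ge1$ on $[1,2]$. The sums $\mathcal N^\pm=\sum_r\nu^\pm(r)\rho(r)w(r/R)$ satisfy
$$
\mathcal N^+\ll R/\log R,\qquad \mathcal N^+-\mathcal N^-\ll R/M^2.
$$
For $a,b\le M$, put $\Phi_{a,b}(\theta)=\wh\gamma_3(a\theta)\overline{\wh\gamma_3(b\theta)}$ and $\Delta_r(a,b)=r^{-1}\sum_{u\bmod r}\Phi_{a,b}(u/r)$. We claim that
\begin{equation}\label{eq:typeI}
\sum_r\nu^\pm(r)\rho(r)w(r/R)\Delta_r(a,b)=\mathcal N^\pm\int_0^1\Phi_{a,b}+O(Rx/M^2).
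\end{equation}

The polynomial $\Phi_{a,b}$ has degree at most $2Mx\log^2x$. So for $r\ge R/2$,
$$
\Delta_r(a,b)=\sum_{|s|\le HM^2}\int_0^1\Phi_{a,b}(\theta)e(-rs\theta)\,d\theta.
$$
The term $s=0$ gives the main term. By Poisson summation over $r\equiv0\pmod q$, the other terms contribute $O(R\int_0^1|\Phi_{a,b}|\,\Sigma)$, where $\wh w$ is the Fourier transform on $\R$ and
$$
\Sigma(\theta)=\sum_q\frac1q\sum_{1\le s\le HM^2}\sum_{j\in\Z}\big|\wh w\big(R(s\theta-j/q)\big)\big|.
$$
Trivially $\Sigma\ll x$. If $h(\theta)\le HW/(2M)$, then $\Phi_{a,b}(\theta)\ll x^{-98}$ by \eqref{eq:height} and \eqref{eq:supports}. Since $\int|\Phi_{a,b}|\le x$, it suffices to show that $\Sigma(\theta)\ll M^{-2}$ when $h(\theta)>HW/(2M)$.

The terms with $R|s\theta-j/q|>x^\eta$ contribute $O(1/x)$. For any other term, write $j/(qs)=j_0/d$ in lowest terms and put $\beta=\theta-j_0/d$. Then
$$
d\max(1,x|\beta|)\le Hx^{3\eta}<\sqrt{x/2}.
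$$
So $j_0/d$ is the same for all these terms, and $h(\theta)=d\max(1,x|\beta|)$. For fixed $q$, the integer $s$ is a multiple of $d/(d,q)$ and determines $j$. Using $\wh w(Rs\beta)\ll(1+Rs|\beta|)^{-2}$, the sum over $s$ is
$$
\ll\frac{(d,q)}d\min\Big(HM^2,\frac1{R|\beta|}\Big)\le\frac{(d,q)HM^2}{h(\theta)}\ll\frac{(d,q)M^3}W.
$$
As $d$ has at most $(\log x)/\LL$ prime factors above $z$,
$$
\sum_q\frac{(d,q)}q\ll M^{2\LL}\,2^{(\log x)/\LL}\log x=\exp\big(O((\log x)^{0.99})\big).
$$
By the choice of $W$, this proves \eqref{eq:typeI}.

Since $\QQ_r\ge0$ for rough $r$, we have
$$
\sum_{r\sim R}\QQ_r(\gamma_3)\le\sum_{a,b}\pi_1(a,b)\sum_r\mathbf 1_{r\text{ rough}}\,\rho(r)w(r/R)\Delta_r(a,b).
$$
We replace the indicator by $\nu^+(r)$. The difference lies between $0$ and $\nu^+(r)-\nu^-(r)$, and $2|\Delta_r(a,b)|\le\Delta_r(a,a)+\Delta_r(b,b)$. So by \eqref{eq:typeI} the replacement costs $O(Rx/M)$. A second use of \eqref{eq:typeI} bounds the sum by $\mathcal N^+\QQ(\gamma_3)+O(Rx/M)$, which proves the lemma.
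\end{proof}

\begin{proposition}\label{prop:average}
For every admissible $c$ and $x^{1/2+\epsilon}\le R\le x^2$,
$$
\E_{r\sim R}\E_\chi|S_{c_x}(\chi)|\ll\frac{\sqrt x}{\ell^{1/4}}+\Big(\ell\int_{\mathfrak S}|\wh c_x(\theta)|^2d\theta\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:gauss}, we have $\sum_{\chi\ne\chi_0}|S_\gamma(\chi)|^2\le\sum_{u=1}^{r-1}|\wh\gamma(u/r)|^2$. For $r\sim R$ and $r\nmid u$, we have $h(u/r)\ge\min(r,x/r)\ge H/2$. So $\gamma_1$ contributes $O(1)$. By \eqref{eq:wolke} and the Cauchy--Schwarz inequality, $\gamma_2$ contributes $O(\ell^{1/2}\|\gamma_2\|_2)$, and $\|\gamma_2\|_2^2\le\int_{\mathfrak S}|\wh c_x|^2+O(1)$.

To treat $\gamma_3$, note that $h(a\theta)\le H/4$ implies $h(b\theta)\le MH/4<HW/2$ for $a,b\le M$. By \eqref{eq:supports}, the product $\wh\gamma_1(a\theta)\overline{\wh\gamma_3(b\theta)}$ is therefore always $O(x^{-98})$. As $\QQ$ is nonnegative,
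$$
\QQ(\gamma_3)\le\QQ(\gamma_1)+\QQ(\gamma_3)=\QQ(c_x-\gamma_2)+O(1)\le2\QQ(c_x)+2\QQ(\gamma_2)+O(1).
$$
Moreover $|\gamma_2(0)|^2\le x\operatorname{meas}(E_2)\le2(HW)^2\ll x^{1-\epsilon}$. So \eqref{eq:Q} gives $\QQ(\gamma_3)\ll x\ell^{-1/4}+\ell\|\gamma_2\|_2^2$. Now apply \eqref{eq:CS} and Lemma \ref{lem:outer}.
\end{proof}

\subsection{The mass of a shell}
From now on $c\in\{\mu,\lambda\}$. For a character $\chi$ modulo $d$, put $\tau(n,\chi)=\sum_{j\bmod d}\chi(j)e(jn/d)$. We begin with a variant of Gallagher's lemma.

\begin{lemma}\label{lem:mellin}
If $\gamma$ is supported on $[1,2x]$ and $d\le D$, then
$$
\sum_{\substack{j\bmod d\\(j,d)=1}}\int_{|\beta|\le D/(dx)}|\wh\gamma(j/d+\beta)|^2d\beta
\ll\frac1{\varphi(d)}\sum_{\chi\bmod d}\int_\R\Big|\sum_n\frac{\gamma(n)\tau(n,\chi)}{n^{1/2+it}}\Big|^2\frac{dt}{1+(dt/D)^2}.
$$
\end{lemma}

\begin{proof}
Put $T=D/d$. By Parseval's identity in $j$, it suffices to prove that
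$$
\int_{|\beta|\le T/x}|\wh\gamma(\beta)|^2d\beta\ll\int_\R\Big|\sum_n\frac{\gamma(n)}{n^{1/2+it}}\Big|^2\frac{dt}{1+(t/T)^2}.
$$
Let $\phi\in L^2[-T/x,T/x]$ have norm $1$. Put $\Psi(y)=\psi(y/x)\int\phi(\beta)e(y\beta)d\beta$ for $y>0$, where $\psi$ is smooth, equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. Then $\int|\Psi|^2\ll1$ and $\int|y\Psi'|^2\ll T^2$. Hence the Mellin transform of $\Psi$ satisfies $\int|\widetilde\Psi(1/2+it)|^2(1+(t/T)^2)dt\ll1$. Since
$$
\int\wh\gamma\phi=\sum_n\gamma(n)\Psi(n)=\frac1{2\pi}\int_\R\widetilde\Psi(1/2+it)\sum_n\frac{\gamma(n)}{n^{1/2+it}}\,dt,
$$
the claim follows from the Cauchy--Schwarz inequality and duality.
\end{proof}

\begin{lemma}\label{lem:typeII}
Let $D\le x^{1/2-\epsilon/2}$ and $\exp(\sqrt{\log x})\le P\le x^{o(1)}$, and put
$$
T_P(\theta)=\sum_{P<p\le2P}\sum_{m\le x/p}c(pm)e(pm\theta).
$$
Let $\mathfrak M_P$ be the set of $\theta$ of height at most $D$ whose denominator has no prime factor in $(P,2P]$. Then $\int_{\mathfrak M_P}|T_P|^2\ll xP^{-1/20}$.
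\end{lemma}

\begin{proof}
Cut $(P,2P]$ into $N=\lfloor P^{1/12}\rfloor$ equal intervals $(P_i,P_{i+1}]$. On each, replace $c(pm)$ by $-c(m)$ and the condition $m\le x/p$ by $m\le x/P_i$. This changes $O(x/N)$ coefficients of $T_P$, each by $O(\log x)$, so it costs $O(x\log^2x/N)$. It now suffices to bound the integral for each of the $N$ pieces by $O(xP^{-1/4}\log^7x)$.

Apply Lemma \ref{lem:mellin} to one piece, and sum over the $d\le D$ with no prime factor in $(P,2P]$. As $\tau(pm,\chi)=\overline{\chi(p)}\tau(m,\chi)$ for $p\nmid d$, the Dirichlet polynomial is $-\mathcal A\mathcal B$, where
$$
\mathcal A=\sum_{P_i<p\le P_{i+1}}\frac{\overline{\chi(p)}}{p^{1/2+it}},\qquad
\mathcal B=\sum_{m\le x/P_i}\frac{c(m)\tau(m,\chi)}{m^{1/2+it}}.
$$
We have $|\mathcal A|^2\ll P$ and $\varphi(d)^{-1}\sum_\chi|\mathcal B|^2\ll dx/P$. So the range $|t|>x^2$ contributes $O(\log x)$.

If $\chi$ is principal, then $\tau(m,\chi)=\sum_{k\mid(m,d)}k\mu(d/k)$. By \eqref{eq:qrh} and partial summation, $\mathcal B\ll d^{1/8}x^{3/8+o(1)}$ for $|t|\le P$. These terms contribute $O(D^{1/4}x^{3/4+o(1)})$, which is acceptable.

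In all other cases \eqref{eq:qrh} gives $\mathcal A\ll P^{3/8}\log^3x$. Splitting $d$ and $t$ into dyadic ranges and applying \eqref{eq:hybrid}, we get
$$
\sum_{d\le D}\frac1{\varphi(d)}\sum_{\chi\bmod d}\int_\R\frac{|\mathcal B|^2\,dt}{1+(dt/D)^2}\ll\Big(\frac xP+D^2\log x\Big)\log x\ll\frac{x\log x}P.
$$
So these terms contribute $O(xP^{-1/4}\log^7x)$, as required.
\end{proof}

\begin{proposition}\label{prop:shell}
Let $0<H\le x^{1/2-\epsilon}$. For fixed $0<a<1$, put
$$
\mathfrak S_a=\{\theta:|\log(h(\theta)/H)|\le(\log x)^a\},\qquad m(a)=\int_{\mathfrak S_a}|\wh c_x|^2.
$$
Then $m(a)\ll_a x/\ell^2$.
\end{proposition}

\begin{proof}
Choose $(1+a)/2<b<b'<a'<1$. We will show that
\begin{equation}\label{eq:iterate}
m(a)\ll m(a')/\ell+x/\log x.
\end{equation}
Applying this twice, and then Parseval's identity, proves the proposition.

Consider the blocks $(P,2P]$ with $P$ a power of two and $(\log x)^b\le\log P\le(\log x)^{b'}$. Call a block \emph{free} for $d\le x$ if $d$ has no prime factor $p'$ with $|\log(p'/P)|\le3(\log x)^a$. Let $\mathcal P(d)$ be the set of primes in free blocks. Only $O((\log x)^{1-b})$ prime factors of $d$ are large enough to exclude a block. Each excludes $O((\log x)^a)$ blocks, and in each block $\sum1/p\ll(\log x)^{-b}$. Since $1+a<2b$, Mertens' theorem gives
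$$
\kappa_d:=\sum_{p\in\mathcal P(d)}\frac1p\gg\ell.
$$

Let $\theta\in\mathfrak S_a$ have denominator $d$. We have $p^{-1}\sum_{u\bmod p}\wh c_x(\theta+u/p)=\sum_{m\le x/p}c(pm)e(pm\theta)$. Summing over $p\in\mathcal P(d)$ gives
\begin{equation}\label{eq:TK}
\kappa_d\,\wh c_x(\theta)=\sum_{(P,2P]\text{ free}}T_P(\theta)-\sum_{p\in\mathcal P(d)}\frac1p\sum_{u=1}^{p-1}\wh c_x(\theta+u/p).
\end{equation}
By Lemma \ref{lem:typeII} and the triangle inequality, the square of the first sum has integral $O(x/\log x)$ over $\mathfrak S_a$. The square of the second sum is at most $\kappa_d\sum_{p,u}|\wh c_x(\theta+u/p)|^2$. So \eqref{eq:iterate} follows once we know that the points $\theta+u/p$ lie in $\mathfrak S_{a'}$ and determine the triple $(\theta,p,u)$.

Since $p\nmid d$, the point $\theta+u/p$ has denominator $dp$ and height $p\,h(\theta)$. Hence it lies in $\mathfrak S_{a'}$. Suppose that it equals $\theta'+u'/p'$, where $\theta'\in\mathfrak S_a$ has denominator $d'$ and $p'\in\mathcal P(d')$. Then $dp=d'p'$, and comparing heights gives $|\log(p/p')|\le2(\log x)^a$. If $p\ne p'$ then $p'\mid d$, and the block of $p$ is not free for $d$, a contradiction. So $p=p'$ and $d=d'$. The uniqueness of the approximating fraction then gives $u=u'$ and $\theta=\theta'$.
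\end{proof}

\subsection{Completion of the proofs}
Choose a small $\epsilon>0$ with $1/2+\epsilon\le1/A$. If $R>x^2$, then \eqref{eq:main} follows from the remark after \eqref{eq:CS}. Otherwise, by Proposition \ref{prop:average}, it holds as soon as $\int_{\mathfrak S}|\wh c_x|^2\ll x/\ell^2$.

For $c\in\{\mu,\lambda\}$ this follows from Proposition \ref{prop:shell}, since $\mathfrak S\subset\mathfrak S_{0.996}$. This proves Theorem \ref{thm:main}.

For general admissible $c$, each $\theta$ lies in $\mathfrak S$ for only $O(\log W)$ powers of two $R$. Since $\int_0^1|\wh c_x|^2\le x$, the mass of $\mathfrak S$ exceeds $x/\ell^2$ for only $O(\ell^2\log W)$ of them. This proves Theorem \ref{thm:general}. \qed

\section{Proof of Theorem \ref{thm:individual}}

\subsection{Major and minor arcs}
To treat individual moduli we need power savings, which are available for arcs of lower level.

\begin{lemma}\label{lem:arcs}
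Let $c\in\{\mu,\lambda\}$ and $D=x^{2/5-\epsilon}$, with $\epsilon>0$ small and fixed. Then
$$
\sup_{h(\theta)>D}|\wh c_x(\theta)|\ll\frac{x^{1+o(1)}}{\sqrt D},\qquad \int_{h(\theta)\le D}|\wh c_x(\theta)|^2d\theta\ll x^{1-\eta}
$$
for some $\eta=\eta(\epsilon)>0$.
\end{lemma}

\begin{proof}
If $|\alpha-j/d|\le d^{-2}$ with $(j,d)=1$, and $y\le x$, then Vaughan's identity gives (see \cite{BRZ})
$$
\wh\mu_y(\alpha)\ll x^{o(1)}\big(y^{4/5}+yd^{-1/2}+(yd)^{1/2}\big).
$$
Let $h(\theta)>D$ and $k\le\sqrt D$. By Dirichlet's theorem there is a reduced $j/d$ with $d\le x/D$ and $|dk^2\theta-j|\le D/x$. Necessarily $dk^2>D$. So $\wh\mu_{x/k^2}(k^2\theta)\ll x^{1+o(1)}/(k\sqrt D)$. The case $k=1$ is the first claim for $\mu$. For $\lambda$, use $\wh\lambda_x(\theta)=\sum_k\wh\mu_{x/k^2}(k^2\theta)$, and bound the terms with $k>\sqrt D$ trivially.

For the second claim, let $\eta$ be small in terms of $\epsilon$. Replace $c_x(n)$ by $c(n)w(n/x)$, where $w$ is smooth, equals $1$ on $[0,1-x^{-\eta}]$, vanishes on $[1,\infty)$, and has $w^{(j)}\ll_jx^{j\eta}$. This costs $O(x^{1-\eta})$. Now apply Lemma \ref{lem:mellin} for each $d\le D$. As before, the range $|t|>x^2$ is negligible. If $\chi$ modulo $d=qv$ is induced by the primitive character $\psi$ modulo $q$, then \cite[Lemma 3.1.3]{Miyake}
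$$
\tau(n,\chi)=\tau(1,\psi)\sum_{k\mid(n,v)}k\,\mu(v/k)\psi(v/k)\overline{\psi(n/k)}.
$$

Let $\sigma=\sigma(\psi,t)$ be the least number in $[1/2,7/8]$ such that $L(s,\overline\psi)\ne0$ for $\Re s>\sigma$ and $|\Im s-t|\le2x^{2\eta}$. Littlewood's argument \cite[Theorem 14.2]{Titchmarsh} gives $1/L(s,\overline\psi)\ll x^{o(1)}$ for $\Re s\ge\sigma+\eta$ and $|\Im s-t|\le x^{2\eta}$. The Mellin transform of $w$ is negligible above height $x^{2\eta}$. Using \eqref{eq:series} and moving the contour to real part $\sigma+\eta$, we obtain
$$
\Big|\sum_n\frac{c(n)w(n/x)\tau(n,\chi)}{n^{1/2+it}}\Big|\ll\sqrt q\sum_{k\mid v}\sqrt k\,(x/k)^{\sigma-1/2}x^{2\eta}\ll\sqrt q\,v^{1-\sigma}x^{\sigma-1/2+3\eta}.
$$

By Montgomery's density theorem \cite[Theorem 12.2]{Montgomery}, the primitive $L$-functions of conductor at most $Q$ have in total $O((Q^2T)^{\frac52(1-\sigma)}\log^{14}(2QT))$ zeros with real part at least $\sigma$ and height at most $T$. Consider the range
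$$
Q\le q<2Q,\qquad U\le v<2U,\qquad |t|\le T=2^iD/(QU),
$$
where $QU\le D$ and $i\ge0$. Here $Q^2T\le2^iD^2/U^2$. So the pairs $(\psi,t)$ with $\sigma(\psi,t)\ge\sigma$ have total measure $O(x^{O(\eta)}(2^iD^2/U^2)^{\frac52(1-\sigma)})$. For $\sigma=1/2$ this bound is trivial. The weight in Lemma \ref{lem:mellin} lets us attach a factor $4^{-i}$ to this range. Splitting the values of $\sigma$ into intervals of length $1/\log x$, its contribution is
$$
\ll x^{O(\eta)}4^{-i}\max_{1/2\le\sigma\le7/8}U^{2-2\sigma}x^{2\sigma-1}\Big(\frac{2^iD^2}{U^2}\Big)^{\frac52(1-\sigma)}
\ll2^{-3i/4}x^{1-5\epsilon/8+O(\eta)}.
$$
Summing over $i$, $Q$ and $U$ completes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:individual}}
It suffices to treat $r\sim R$ for large $R$. Lengths up to $\sqrt R$ are covered by the remark after \eqref{eq:CS}. We therefore fix one of the $O(\log R)$ powers of two $x\in[\sqrt R,2(2R)^A]$, and treat all lengths $y\in[x/2,x]$ together. Since $A<5/4$, we have $R\ge x^{4/5+\epsilon}$ for some small $\epsilon=\epsilon(A)>0$.

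For a trigonometric polynomial $\Phi$, put
$$
\mathcal E_r(\Phi)=\frac1{r-1}\sum_{u=1}^{r-1}\Phi(u/r)-\int_0^1\Phi.
$$
Take $\Phi(\theta)=\wh c_x(a\theta+\beta)\overline{\wh c_x(b\theta+\beta')}$, with $a,b\le M$ and $\beta,\beta'$ real. We claim that for some $\delta=\delta(A)>0$, uniformly in these parameters,
\begin{equation}\label{eq:absolute}
\sum_{r\sim R}|\mathcal E_r(\Phi)|\ll Rx^{1-4\delta}.
\end{equation}
The degree of $\Phi$ is at most $X=Mx$. Let $\psi$ be smooth, equal to $1$ on $[-1,1]$, and supported on $[-2,2]$. For suitable $\omega_r$ of modulus $1$, the sum in \eqref{eq:absolute} equals $\int_0^1\Phi\kappa$, where
$$
\kappa(\theta)=\sum_{n\ne0}\psi(n/X)\kappa_ne(-n\theta),\qquad \kappa_n=\sum_{r\sim R}\frac{\omega_r}{r-1}\sum_{u=1}^{r-1}e(nu/r).
$$
For $0<|n|\le2X<R^2$, at most one $r\sim R$ divides $n$. So $\kappa_n\ll1$ and $\int|\kappa|^2\ll X$. The fractions $u/r$ are $(4R^2)^{-1}$-separated, so Poisson summation gives
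$$
|\kappa(\theta)|\ll R+\frac1R\sum_{r,u}\frac X{(1+X\|\theta-u/r\|)^2}\ll R.
$$
Split the integral according to whether $h(a\theta+\beta)\le D$, with $D$ as in Lemma \ref{lem:arcs}. That lemma and the Cauchy--Schwarz inequality give
$$
\int_0^1|\Phi\kappa|\ll Rx^{1-\eta/2}+\frac{x^{1+o(1)}}{\sqrt D}\sqrt{xX}\ll Rx^{1-\eta/2}+x^{9/5+\epsilon/2+o(1)}.
$$
This proves \eqref{eq:absolute}.

For $y\le x$ we have $\wh c_y(\theta)=\int_0^1\wh c_x(\theta+\beta)\sum_{n\le y}e(-n\beta)\,d\beta$. The inner sum is $O(\min(x,\|\beta\|^{-1}))$, uniformly in $y$, and this majorant has integral $O(\log x)$. Integrating \eqref{eq:absolute} over $\beta,\beta'$ and summing against $|\pi_1(a,b)|$, we get
$$
\sum_{r\sim R}\sup_{y\le x}\Big|\frac r{r-1}\QQ'_r(c_y)-\QQ(c_y)\Big|\ll MRx^{1-4\delta}\log^2x.
$$
So for all but $O(Rx^{-3\delta})$ primes $r\sim R$, the supremum is at most $x/\log x$. For these primes, \eqref{eq:Q} and \eqref{eq:CS} give $\E_\chi|S_{c_y}(\chi)|\ll\sqrt x\,\ell^{-1/4}$ for all $y\in[x/2,x]$. As $x\ge\sqrt R$, the exceptional sets for the different $x$ contain $O(R^{1-\delta})$ primes in total. \qed

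\end{document}
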